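# All local reduction formulas for the two-variable interlace polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arratia, Bollobás and Sorkin proved that the interlace polynomial $q(G;x,y)$ satisfies a three-term pivot formula and a two-term loop formula. We determine all linear local reduction formulas for $q$, at every point $(x,y)\ne(1,1)$, both for simple graphs and for graphs with loops. Four basic rules generate them all, except on an explicit family of lines $y-1=\pm2^m(x-1)$. On each of these lines exactly one further formula is needed. We also find the least possible number of terms in a splitting formula of any width. As applications, we improve the exponent for evaluating $q$ on graphs of treewidth $k$ from $3k^2$ to $k^2/2$, give a quadratic hardness reduction, and complete the classification of the #P-hard evaluation points.

## 1. Introduction

Graphs may have loops but have no multiple edges. Adjacency matrices $A(G)$, their rank $\operatorname{rk}$ and their nullity $n$ are taken over $\mathbb F=\mathbb F_2$. With $0^0=1$, let

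$$q(G;x,y)=\sum_{S\subseteq V(G)}(x-1)^{\operatorname{rk}G[S]}(y-1)^{n(G[S])}.$$

For $x\neq1$ put $u=x-1$ and $t=(y-1)/(x-1)$, so that $q(G)=\sum_S u^{|S|}t^{n(G[S])}$.

The main theorem of Arratia, Bollobás and Sorkin [1] says that $q$ satisfies the following rules, which determine it once $q(\emptyset)=1$.

* **(R0)** $q(G)=y\,q(G-a)$ if $a$ is isolated and unlooped.
* **(R1)** $q(G)=q(G-a)+q(G^{ab}-b)+((x-1)^2-1)\,q(G^{ab}-a-b)$ if $a,b$ are adjacent and unlooped.
* **(R2)** $q(G)=q(G-a)+(x-1)\,q(G^a-a)$ if $a$ is looped.

Here $G^{ab}$ is the pivot, and $G^a$ is the local complement, which also toggles loops. We need one more known rule ([1, Proposition 8] and [14]).

* **(R3)** Let $a$ be unlooped, with neighbourhood vector $c$. Then $q(G)-q(G-a)$ is unchanged when $cw^\top+wc^\top$ (for any $w$) or $cc^\top$ is added to the submatrix $A(G-a)$.

### Previous work

The recursion has been extended to a multivariate polynomial by Courcelle [10], and to matrices, delta-matroids and multimatroids by Brijder and Hoogeboom [7, 8]. Traldi [14] found a two-term weighted version, together with twin, pendant and composition formulas. These results supply particular identities. I know of no earlier result that determines all of them.

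The best algorithm I know of for treewidth $k$ is that of Bläser and Hoffmann [5], which uses $2^{3k^2+O(k)}|V|$ arithmetic operations. They also proved #P-hardness at almost all real algebraic points [4], leaving open the lines $t=0,-1,\pm\sqrt2$. Whistler [15] recently settled the rational points of $t=0$ for graphs with loops.

### Local reduction formulas

We treat two settings together. Put $e=1$ if loops are allowed and $e=0$ if all graphs are simple. For $e=0$, omit (R2) and the $cc^\top$ case of (R3). A matrix or bilinear form is *admissible* if it is symmetric ($e=1$) or alternating ($e=0$).

A *$k$-operation* is a graph $T$ with $k$ ordered distinguished vertices, called ports. Its other vertices form its *interior*. A *$k$-context* is a graph $H$ with $k$ marked vertex sets, recorded as the rows of a matrix $P$. Listing the ports first, we define the graph $T[H]$ by

$$A(T)=\begin{pmatrix}B&C\\ C^\top&D\end{pmatrix},\qquad
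A(T[H])=\begin{pmatrix}A(H)+P^\top BP&P^\top C\\ C^\top P&D\end{pmatrix}.$$

Thus $T$ toggles edges between marked sets and attaches new vertices to them. It never deletes a vertex of $H$.

A *formula of width $k$* is a formal complex combination $R=\sum c_iR_i$ of $k$-operations. It is *valid* at $(x,y)$ if $\sum c_i\,q(R_i[H];x,y)=0$ for every context $H$. Each of (R0)–(R3) is such a formula. For (R1), take $H=G-a-b$ and mark the neighbourhoods of $a$ and $b$.

A formula $R$ of width $r$ can also be applied to a $k$-operation $T$ with $r$ marked sets, which may contain ports. The result $R[T]$ is a formula of width $k$, called an *instance* of $R$. Substitution in the matrices gives $R[T][H]=R[T[H]]$, with the induced marking on $T[H]$. Hence instances of valid formulas are valid. A list of valid formulas is *complete* if every valid formula, of every width, is a linear combination of their instances.

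Let $d_k(x,y)$ be the dimension of the span of the functions $H\mapsto q(T[H];x,y)$, as $T$ ranges over all $k$-operations. Equivalently, $d_k$ is the least number of terms in any splitting formula $q(T[H])=\sum_i f_i(T)g_i(H)$.

### Results

Let $T_S$ be the restriction of $T$ to its ports and a subset $S$ of its interior $I$. Put

$$T^\circ=\sum_{S\subseteq I}(-1)^{|I\setminus S|}T_S,\qquad\text{so that}\qquad T=\sum_{S\subseteq I}(T_S)^\circ .$$

Let $\mathcal L_k$ be the set of pairs $L=(U,\beta)$, where $U\le\mathbb F^k$ and $\beta$ is an admissible form on $U$. Its size is $N_k=\prod_{i=0}^{k-1}(1+2^{i+e})$. For each $L$ fix an operation $T_L$ in which $B$ extends $\beta$, the columns of $C$ are a basis of $U^\perp$, and $D=0$. Write $\Delta_L=T_L^\circ$.

Define the exceptional set $\mathcal E=\{2^m:m\ge0\}\cup\{-2^m:m\ge e\}$, with $m$ an integer, and the formulas

$$X_m^+=\sum_{\substack{(U,\beta)\in\mathcal L_{m+1}\\ \beta\text{ alternating}}}(1-x)^{\dim U}\Delta_{(U,\beta)},\qquad
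X_m^-=\sum_{(U,\beta)\in\mathcal L_{m+1-e}}(x-1)^{\dim U}\Delta_{(U,\beta)}.$$

**Theorem 1.** *Fix $e$ and $(x,y)\in\mathbb C^2\setminus\{(1,1)\}$.*

*(a) Rules (R0)–(R3) reduce every $k$-operation to a linear combination of the $\Delta_L$.*

*(b) If $x=1$ or $t\notin\mathcal E$, then (R0)–(R3) are complete, and $d_k=N_k$.*

*(c) If $t=\pm2^m\in\mathcal E$, then $X_m^\pm$ is valid and is not a combination of instances of (R0)–(R3). Together with those rules it is complete. The number $d_k$ is given exactly by (4) below, and is $\Theta(4^{mk})$ for fixed $m$.*

At the omitted point $(1,1)$, the polynomial is identically $1$.

The formulas $X_0^\pm$ are trivial. For $e=1$, the formula $X_1^-$ reads $q(G)=(2-x)q(G-a)+(1-x)q(G^a-a)$ for unlooped $a$. This is a form of the known relation at $t=-2$ in [8].

As another example, $X_1^+$ says that on the line $y=2x-1$,

$$u^2\big(q(H)+q(H')\big)-u\sum_{i=1}^3\big(q(H_i)-q(H)\big)+q(H_{12})-q(H_1)-q(H_2)+q(H)=0 .$$

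Here $c_1+c_2+c_3=0$ in $\mathbb F^{V(H)}$, and $H_i$ is $H$ with a new vertex of neighbourhood $c_i$. The graph $H_{12}$ has the first two new vertices, nonadjacent to each other, and $A(H')=A(H)+c_1c_2^\top+c_2c_1^\top$.

**Theorem 2.** *Given a tree decomposition of $G$ of width $k$, one can evaluate $q(G;x,y)$ with $2^{k^2/2+O(k)}|V|$ arithmetic operations. If $t=\pm2^m$ with $m\ge1$, then $2^{O(m(k+1))}|V|$ operations suffice.*

**Theorem 3.** *Fix $e$ and algebraic numbers $x\ne1$ and $y$. Evaluation of $q(G;x,y)$ takes polynomial time in the following cases:*

* *$t=1$;*
* *$t=-1$ and $e=0$;*
* *$(x,y)\in\{(0,-1),(2,-1)\}$.*

*In every other case it is #P-hard. If $t\notin\mathcal E$, then counting the cuts of each size in a graph with $s$ edges has a polynomial-time Turing reduction to evaluation on graphs with given tree decompositions of width $O(\sqrt s)$.*

The remaining line $x=1$ is the independent-set polynomial, treated in [4].

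Combine Theorem 3 with the standard linear-size reduction from 3-SAT to Max-Cut. At any point with $t\notin\mathcal E$, an algorithm with running time $2^{O(k^{2-\varepsilon})}|V|^{O(1)}$ would then solve 3-SAT instances of size $s$ in time $2^{O(s^{1-\varepsilon/2})}$. We state this as an unconditional reduction, rather than as a bound under the Exponential Time Hypothesis, because a refutation of that hypothesis has been claimed (see [11]).

## 2. Gluing

The symplectic viewpoint used here goes back to Bouchet's isotropic systems [6]. The pairs $(U,\beta)$ can be seen as a non-redundant version of the "scenarios" of [5].

For $e=1$, give $\mathbb F^k\times\mathbb F^k$ the symplectic form $z\cdot f'+f\cdot z'$. For $e=0$, give it the quadratic form $z\cdot f$. A *Lagrangian* is a $k$-dimensional subspace on which the form vanishes.

A Lagrangian with first projection $U$ meets $0\times\mathbb F^k$ in $0\times U^\perp$. It follows that

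$$(U,\beta)\longmapsto\{(z,f):z\in U,\ f\cdot z'=\beta(z,z')\text{ for all }z'\in U\}$$

is a bijection from $\mathcal L_k$ to the set of Lagrangians. We identify the two sets. The value of $N_k$ given above is the standard count of Lagrangians.

For an operation $T$ and a context $H$, put

$$\Lambda(T)=\{(z,Bz+Cs):C^\top z+Ds=0\},\qquad \nu(T)=\dim(\ker C\cap\ker D),$$

$$\Lambda'(H)=\{(Ph,f):A(H)h+P^\top f=0\},\qquad \nu'(H)=\dim(\ker P\cap\ker A(H)).$$

**Lemma 4.** *The spaces $\Lambda(T)$ and $\Lambda'(H)$ are Lagrangians, and*

$$n(T[H])=\nu(T)+\nu'(H)+\dim(\Lambda(T)\cap\Lambda'(H)).$$

*Proof.* The solutions $(z,s)$ of $C^\top z+Ds=0$ form a space of dimension $k+\nu(T)$. It maps onto $\Lambda(T)$ with kernel of dimension $\nu(T)$. For two solutions we have

$$z'\cdot(Bz+Cs)=z'^\top Bz+s'^\top Ds,$$

which is an admissible form. So $\Lambda(T)$ is Lagrangian. The claim for $\Lambda'(H)$ is the case $(B,C,D)=(0,P,A(H))$, with the two coordinates exchanged.

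Finally, the map $(h,s)\mapsto(Ph,BPh+Cs)$ sends $\ker A(T[H])$ onto $\Lambda(T)\cap\Lambda'(H)$. Its kernel has dimension $\nu(T)+\nu'(H)$. ∎

Assume $u\ne0$. Define the *signature* of $T$ by

$$\sigma(T)=\sum_S u^{|S|}t^{\nu(T_S)}[\Lambda(T_S)]\in\mathbb C^{\mathcal L_k},$$

and extend it linearly to formulas. Define $\sigma'(H)$ in the same way, using the induced subgraphs of $H$. Let $M_k(t)$ be the matrix with entries $t^{\dim(L\cap L')}$ for $L,L'\in\mathcal L_k$. Lemma 4 gives

$$q(T[H])=\sigma'(H)^\top M_k(t)\,\sigma(T).\tag{1}$$

Let $L=(U,\beta)$. Since $\Lambda(T_L)=L$ and $\nu(T_L)=0$, we have

$$\sigma(\Delta_L)=u^{k-\dim U}[L].$$

Let $H_L$ be the context in which the columns of $P$ are a basis of $U$ and $A(H_L)$ is the Gram matrix of $\beta$ in that basis. Then $\Lambda'(H_L)=L$ and $\nu'(H_L)=0$. By inclusion–exclusion over the induced subgraphs of the $H_L$, the vectors $\sigma'(H)$ span $\mathbb C^{\mathcal L_k}$. Therefore

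$$R\text{ is valid}\iff M_k(t)\,\sigma(R)=0,\qquad\text{and}\qquad d_k=\operatorname{rank}M_k(t).\tag{2}$$

## 3. The spectrum of $M_k(t)$

Join two Lagrangians when they meet in dimension $k-1$. This gives the dual polar graph $C_k(2)$ for $e=1$ and $D_k(2)$ for $e=0$. We use the following facts from [9, §9.4, especially Theorem 9.4.3].

The distance between $L$ and $L'$ is $k-\dim(L\cap L')$. The isometry group $\mathcal G$ of the form acts distance-transitively. The intersection numbers are

$$b_i=2^{k+e}-2^{i+e},\qquad c_i=2^i-1,\qquad a_i=(2^e-1)c_i.$$

For $0\le j\le k$ there is an eigenspace $V_{k,j}$ with eigenvalue $\theta_j=2^e(2^{k-j}-1)-(2^j-1)$ and dimension

$$f_{k,j}=2^j\binom kj_{2}\,\frac{1+2^{k+e-2j}}{1+2^{k+e-j}}\prod_{i=1}^j\frac{1+2^{k+e-i}}{1+2^{i-e}},$$

where $\binom kj_2$ is the Gaussian binomial coefficient. By distance-transitivity, the $V_{k,j}$ are irreducible, pairwise non-isomorphic $\mathcal G$-modules. So every $\mathcal G$-invariant subspace is a sum of some of them.

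The next lemma is a generating function for $q$-Krawtchouk polynomials (compare Stanton [13]). We include its short proof.

**Lemma 5.** *The matrix $M_k(t)$ acts on $V_{k,j}$ as the scalar*

$$\lambda_{k,j}(t)=\prod_{i=0}^{j-1}(t-2^i)\prod_{i=0}^{k-j-1}(t+2^{i+e}).$$

*Proof.* Let $p_i$ be the eigenvalue of the distance-$i$ matrix on $V_{k,j}$, and put $F(z)=\sum p_iz^i$. The required scalar is $t^kF(1/t)$. Summing the recurrence $\theta_jp_i=b_{i-1}p_{i-1}+a_ip_i+c_{i+1}p_{i+1}$ against $z^{i+1}$ gives

$$F(2z)(1-z)(1+2^ez)=F(z)(1-2^jz)(1+2^{k-j+e}z).$$

Together with $F(0)=1$, this equation determines the coefficients of $F$ recursively. The product $\prod_{i<j}(1-2^iz)\prod_{i<k-j}(1+2^{i+e}z)$ satisfies it. ∎

Thus $M_k(t)$ is invertible for $t\notin\mathcal E$, while

$$\ker M_k(2^m)=\bigoplus_{j\ge m+1}V_{k,j},\qquad \ker M_k(-2^m)=\bigoplus_{j\le k-m-1+e}V_{k,j}\quad(m\ge e).\tag{3}$$

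By (2),

$$d_k=\sum_{j\le m}f_{k,j}\quad(t=2^m),\qquad d_k=\sum_{j\ge k-m+e}f_{k,j}\quad(t=-2^m\in\mathcal E).\tag{4}$$

For fixed $j$, the multiplicity formula gives $f_{k,j}=\Theta(4^{jk})$ and $f_{k,k-j}=\Theta(4^{(j+e)k})$. So both sums are $\Theta(4^{mk})$.

For $r\le k$, let $\iota:\mathcal L_r\to\mathcal L_k$ be direct sum with $(\mathbb F^{k-r},0)$, extended linearly.

**Lemma 6.** *If $0\ne\phi\in V_{r,j}$, then the projection $\phi_i$ of $\iota\phi$ to $V_{k,i}$ is nonzero exactly when $j\le i\le j+k-r$.*

*Proof.* The restriction of $M_k(t)$ to $\iota\mathcal L_r$ is $t^{k-r}M_r(t)$. Hence, as polynomials in $t$,

$$\sum_i\|\phi_i\|^2\lambda_{k,i}(t)=\|\phi\|^2\,t^{k-r}\lambda_{r,j}(t).$$

The $\lambda_{k,i}$ are linearly independent, because their values at $1,2,\dots,2^k$ form a nonsingular triangular matrix. Also

$$t\,\lambda_{r,j}=\frac{2^{r-j+e}\lambda_{r+1,j+1}+2^j\lambda_{r+1,j}}{2^{r-j+e}+2^j}.$$

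Applying this $k-r$ times expresses $t^{k-r}\lambda_{r,j}$ in terms of the $\lambda_{k,i}$. The coefficients are positive in the stated range and zero elsewhere. ∎

## 4. Proof of Theorem 1

### Part (a)

Apply (R1) and (R2) at interior vertices. Each application reduces the size of the interior, so we reach a combination of operations with $D=0$. Since $T=\sum_S(T_S)^\circ$, it suffices to reduce $T^\circ$ when $D=0$.

Fix an interior vertex $a$, with column $c$ in $C$. Apply (R3) to each $T_S$ with $a\in S$, and take the alternating sum. This shows that each of the following changes preserves $T^\circ$ modulo instances of (R3).

* Add $c$ to another column of $C$. Here $w$ is the indicator of another interior vertex.
* Add $cw^\top+wc^\top$ to $B$, for any $w\in\mathbb F^k$.
* If $e=1$, add $cc^\top$ to $B$.

Put $U=\ker C^\top$ and $L=(U,B|_U)$. Changes of the first kind turn the columns of $C$ into the chosen basis of $U^\perp$, followed by zero columns. By (R0), each zero column can be removed from $T^\circ$ at the cost of a factor $y-1$. The matrices added in the other two kinds of change span all admissible forms vanishing on $U\times U$. So we can replace $B$ by the chosen extension of $B|_U$. We obtain a multiple of $\Delta_L$.

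### Part (b) for $x=1$

Suppose that $\sum c_L\Delta_L$ is valid. Put $\operatorname{wt}(G)=0^{\operatorname{rk}G}(y-1)^{n(G)}$. Möbius inversion over the induced subgraphs of $H$ gives

$$\sum_L c_L\operatorname{wt}(T_L[H])=0\quad\text{for every context }H.$$

For $H=H_{(W,\gamma)}$ and $L=(U,\beta)$, this weight is nonzero exactly when $W\le U$ and $\beta|_W=\gamma$. If some coefficient is nonzero, choose $c_{(W,\gamma)}\neq0$ with $\dim W$ maximal. Then the sum has exactly one nonzero term, a contradiction.

So the functions $q(\Delta_L[\,\cdot\,])$ are independent. With (a), this proves (b) for $x=1$.

### Part (b) for $x\ne1$

We first claim that

$$\ker\sigma\text{ is exactly the span of the instances of (R0)–(R3).}\tag{5}$$

The signature of a fixed instance has entries that are polynomials in $u$ and $t$. By (2) they vanish whenever $u\neq0$ and $t\notin\mathcal E$, so they vanish identically. The reverse inclusion follows from (a), since the vectors $\sigma(\Delta_L)$ are independent.

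Now (b) follows from (2), (5) and Lemma 5.

### Part (c)

Write $X=X_m^\pm$, and let $r$ be its width.

*The signature of $X$.* For $X_m^-$, the signature is $u^r$ times the all-ones vector. It lies in $V_{r,0}$.

For $X_m^+$, the signature is $u^r\phi$, where $\phi(U,\beta)=(-1)^{\dim U}$ if $\beta$ is alternating and $\phi(U,\beta)=0$ otherwise. The support of $\phi$ consists of the maximal totally singular subspaces of the hyperbolic quadratic form $z\cdot f$.

An isotropic $(r-1)$-space lies in none of these, or in exactly two, one from each of the two families. The families are distinguished by the parity of $\dim(L\cap(0\times\mathbb F^r))=r-\dim U$. So $\phi$ sums to zero over the Lagrangians containing any given $(r-1)$-space. Summing over the $2^r-1$ hyperplanes of a Lagrangian shows that $\phi$ has adjacency eigenvalue $-(2^r-1)$. Hence $\phi\in V_{r,r}$.

In both cases $X$ is valid by (2) and (3). Since $\sigma(X)\ne0$, (5) shows that $X$ does not follow from (R0)–(R3).

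*Invariance.* Let $W_k$ be the span of the signatures of the width-$k$ instances of $X$. We show that $W_k$ is $\mathcal G$-invariant. Consider the isometries

1. $(z,f)\mapsto(z,f+B'z)$, with $B'$ admissible;
2. $(z,f)\mapsto(g^{-1}z,g^\top f)$, with $g\in GL_k(\mathbb F)$;
3. the exchange of $z_i$ and $f_i$.

The first two types generate the stabiliser of $0\times\mathbb F^k$. They also move any Lagrangian to some $(U,0)$ with $U$ a coordinate subspace, and type 3 then moves this to $0\times\mathbb F^k$. So the three types generate $\mathcal G$.

Each is induced on signatures by a linear map on operations:

1. Replace $B$ by $B+B'$.
2. Replace $(B,C)$ by $(g^\top Bg,g^\top C)$.
3. Make port $i$ an interior vertex $a$, and add a new port $i$ adjacent only to $a$. Call the result $T'$, and send $T$ to $u^{-1}(T'-(T'-a))$.

For the first two maps this is immediate from the definitions of $\Lambda$ and $\nu$. For the third, the difference retains only the subsets containing $a$. The new $f_i$ is the variable at $a$, which is the old $z_i$. The equation at $a$ says that the new $z_i$ is the old $f_i$. The value of $\nu$ is unchanged, and the factor $u^{-1}$ cancels the weight of $a$.

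Each map sends an instance $X[T]$ to a combination of instances. Indeed, it can be applied to $T$ before applying $X$. In type 2 we multiply the port columns of the marking by $g$, and in type 3 we leave the new port unmarked. Hence $W_k$ is invariant, and so it is a sum of eigenspaces.

*Completeness.* By (2) and (5), it suffices to prove $W_k=\ker M_k(t)$. The inclusion $\subseteq$ holds because $X$ is valid. For $k<r$ the kernel is zero. For $k\ge r$, adding $k-r$ isolated ports to $X$ gives an instance with signature $\iota\sigma(X)$. By Lemma 6, this vector has a nonzero projection to every summand in (3). So $W_k$ contains all those summands. ∎

## 5. Proof of Theorem 2

For $x=1$, the standard $2^{O(k)}|V|$ algorithm for weighted independent sets applies. Assume $x\ne1$.

Let $TT'$ be the operation obtained by identifying ports, adding the port matrices, and keeping the interiors disjoint. Suppose that $\Lambda(T)=(U,\beta)$ and $\Lambda(T')=(U',\beta')$. Then $\Lambda(TT')=(U\cap U',\beta+\beta')$, with the forms restricted to $U\cap U'$. Since $C(\ker D)=U^\perp$, we also have

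$$\nu(TT')=\nu(T)+\nu(T')+\dim(U^\perp\cap U'^\perp).$$

Thus $\sigma(TT')=\sigma(T)\sigma(T')$ for the product

$$[U,\beta]\,[U',\beta']=t^{\,k-\dim(U+U')}\,[U\cap U',\beta+\beta'].\tag{6}$$

**Lemma 7.** *The product (6) of two vectors can be computed with $2^{O(k)}N_k$ arithmetic operations.*

*Proof.* We use a ranked zeta transform, as in fast subset convolution [3]. Split each factor according to $\dim U$. The power of $t$ in (6) depends only on the dimensions of $U$, $U'$ and $U\cap U'$. So it suffices to compute $(k+1)^2$ products with $t=1$.

Put $\zeta[U,\beta]=\sum_{W\le U}[W,\beta|_W]$. For $t=1$, this map turns (6) into a separate convolution for each $W$, on the additive group of admissible forms on $W$. Walsh–Hadamard transforms compute all these convolutions with $O(k^2N_k)$ operations.

Let $\partial[U,\beta]$ be the same sum restricted to hyperplanes $W$ of $U$. Applying $\partial$ costs $O(2^kN_k)$ operations. Counting flags gives

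$$\zeta=\sum_{j=0}^k\frac{\partial^j}{\prod_{i=1}^j(2^i-1)}.$$

Since $\partial^{k+1}=0$, both $\zeta$ and $\zeta^{-1}$ are polynomials in $\partial$ of degree at most $k$. ∎

Take a nice tree decomposition with an empty root bag. For each node and each subset $K$ of its bag, store the signature of the following operation. Its ports are $K$, its interior consists of the vertices already forgotten, and its edges are the edges and loops of $G$ on these vertices that have an interior end.

An introduce step adds an isolated port if the new vertex is in $K$, and otherwise changes nothing. A join step is a product (6).

When a vertex $a$ is forgotten, the new entry for $K$ is the old entry for $K$ plus $u$ times a transform of the old entry for $K\cup\{a\}$. The transform first adds to each form the edges from $a$ to $K$ and any loop at $a$. It then makes $a$ an interior vertex that is present, by the map

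$$[L]\longmapsto t^{\epsilon}\big[\{(z|_K,f|_K):(z,f)\in L,\ f_a=0\}\big].$$

Here $\epsilon=1$ if $(\mathbf 1_a,0)\in L$, and $\epsilon=0$ otherwise. This rule is read directly from the definitions of $\Lambda$ and $\nu$.

The root entry is $q(G)$. Each node costs $2^{O(k)}N_{k+1}=2^{k^2/2+O(k)}$ operations, which proves the first assertion.

For the second, let $A$ be symmetric and let $a,b$ be independent uniformly random vectors. Then

$$\mathbb E(-1)^{a^\top Ab}=2^{-\operatorname{rk}A},\qquad
\mathbb E(-1)^{a^\top Aa+a^\top Ab+b^\top Ab}=(-2)^{-\operatorname{rk}A}.\tag{7}$$

Both sides of each identity are invariant under congruence and multiplicative over direct sums. So it suffices to check the blocks $(0)$, $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which is immediate.

If $t=\pm2^m$, a product of $m$ such expectations equals $t^{-\operatorname{rk}A}$. Therefore

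$$q(G)=\sum_S(y-1)^{|S|}\,t^{-\operatorname{rk}G[S]}$$

is the partition function of a spin model on $G$ with $4^m+1$ spins: a vertex is either absent or carries $2m$ bits. The usual dynamic program for spin models gives the stated bound. ∎

## 6. Proof of Theorem 3

### The easy cases

If $t=1$, or if $t=-1$ and $G$ is simple (so that all ranks are even), then $q(G)=y^{|V|}$. It is known that $q(G;2,-1)=(-1)^{|V|}(-2)^{n(A(G)+I)}$; see [2] for simple graphs and [8] in general. Finally, counting kernel vectors of the principal submatrices of $A=A(G)$ gives

$$q(G;0,-1)=\sum_{z\in\mathbb F^V}\prod_{a\in V}\big([z_a=0]-[(Az)_a=0]\big)=\sum_{z:\,(A+I)z=\mathbf 1}(-1)^{\mathbf 1\cdot z}.$$

Gaussian elimination evaluates the last sum.

Now fix a point and a setting outside the easy cases. Hardness for simple graphs implies hardness with loops, and the two sets $\mathcal E$ differ only at $-1$. So we may take $e=0$, except when $t=-1$, in which case $e=1$.

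### Simulating weights

For a graph with vertex weights $w_a$, put

$$Z(G)=\sum_S t^{n(G[S])}\prod_{a\in S}w_a.$$

We also allow *forced* vertices, which have weight $1$ and must belong to $S$. Signatures and equations (1) and (6) extend to weighted graphs with the same proofs.

The next lemma uses twins, leaves and interpolation, following [4, 14].

**Lemma 8.** *Fix a finite set of algebraic weights. Computing $Z$ with these weights and with forced vertices reduces in polynomial time to evaluating $q(\,\cdot\,;x,y)$. The bags of a given tree decomposition grow by at most a constant factor.*

*Proof.* First suppose $(x,y)\ne(2,0)$. Our assumptions then give $(x,y)\notin\{0,2\}\times\{0,-1\}$.

To *substitute* a graph for a vertex means to replace the vertex by that graph, joining all new vertices to the old neighbours. Let $\Gamma\subseteq\mathbb Q(x,y)$ be the set of weights of an unlooped vertex that can be simulated, up to a nonzero constant factor, by substituting a simple graph whose weights are all $u$. Clearly $u\in\Gamma$. For $\gamma\in\Gamma$ there are two ways to obtain further elements.

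* By (6), $j$ nonadjacent twins of weight $\gamma$ simulate the weight $\gamma\sum_{i<j}(1+t\gamma)^i$.
* Deleting two adjacent unlooped twins preserves nullity. So a clique of $j$ twins matters only through the parity of the number chosen. For $\gamma\neq-1$, put $\eta(\gamma)=(1-\gamma)/(1+\gamma)$. The clique simulates the weight $\gamma'$ with $\eta(\gamma')=\eta(\gamma)^j$, provided that $\eta(\gamma)^j\ne-1$.

We claim that $\Gamma$ is infinite. Suppose not. The first construction forces $t\ne0$ and $|1+t\gamma|\le1$ for all $\gamma\in\Gamma$.

If $\gamma\in\Gamma\setminus\{0,\pm1\}$, the second construction forces $\eta(\gamma)$ to be a root of unity. Choosing $j$ with $\eta(\gamma)^j=\eta(\gamma)^{-1}$ then gives $-\gamma\in\Gamma$. But $|1+t\gamma|\le1$ and $|1-t\gamma|\le1$ imply $t\gamma=0$, a contradiction.

So $\Gamma\subseteq\{0,\pm1\}$. This gives $u=\pm1$, $u(1+y)\in\{0,\pm1\}$ and $|y|\le1$. Hence $(x,y)\in\{0,2\}\times\{0,-1\}$, which was excluded. This proves the claim.

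A number field contains only finitely many roots of unity. We can therefore fix $\gamma\in\Gamma\setminus\{0,-t\}$ such that, if $t\ne0$, the number $1+t\gamma$ is neither zero nor a root of unity.

Give unlooped vertices the weight $w=\gamma$ and looped vertices the weight $w=u$. In both cases $t+w\ne0$, since loops occur only when $t=-1$, and then $u\ne1$.

Now attach $j$ unlooped leaves of weight $\gamma$ to a vertex. Deleting such a leaf together with its neighbour preserves nullity. So the effect is to give the vertex a factor $o_j$ when it is absent from $S$, where

$$o_0=1,\qquad o_{j+1}=(1+t\gamma)o_j+\gamma w.$$

The numbers $o_j=1+\gamma(t+w)\sum_{i<j}(1+t\gamma)^i$ are pairwise distinct.

Divide the vertices into a bounded number of classes according to loop status and desired weight, with separate classes for forced vertices. Vary $j$ from $0$ to $|V|$ independently for each class. Interpolation recovers the generating polynomial for the numbers of absent vertices in the classes, and this determines $Z$.

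It remains to treat $(2,0)$, where $e=1$, $u=1$ and $t=-1$. Give a vertex three weights $(p_0,p_1,p_2)$, for being absent, present without a loop, and present with a loop. These are the three coordinates of a one-port signature.

Let $F$ be an edge with one looped end. Substituting $F$ gives the weights $(1,1,2)$. By (6), substituting two disjoint copies gives $(5,5,4)$. Joining a further copy of $F$ completely to the simulated vertex acts by

$$(p_0,p_1,p_2)\mapsto(2p_0+p_1+p_2,\ p_1+2p_2,\ 2p_1+p_2).$$

After $j$ such steps, the three independent linear forms $p_1-p_2$, $p_1+p_2$ and $p_1+p_2-p_0$ take the values $(-1)^j$, $9\cdot3^j$ and $4\cdot2^j$.

The partition function is homogeneous in the three forms of each class. Distinct monomials of a given degree yield geometric sequences in $j$ with distinct ratios $\pm3^a2^b$. Vandermonde systems, one for each class, therefore recover the whole polynomial, and hence $Z$.

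In both cases the constructed graphs have polynomial size, bags grow by a constant factor, and all arithmetic takes place in a fixed number field. ∎

### A gadget that toggles edges

In the algebra (6) with $k=2$, write $1=[\mathbb F^2,0]$. Let $J=[\mathbb F^2,\beta]$, where $\beta$ is the nonzero alternating form, and let $\ell_i=[\{z:z_i=0\},0]$. Then

$$J^2=1,\qquad J\ell_i=\ell_i,\qquad \ell_i^2=t\ell_i.$$

**Lemma 9.** *There is a simple 2-operation with algebraic weights, eight interior vertices and nonadjacent ports, whose signature is $\frac89+\frac12J$.*

*Proof.* A leaf of weight $a$ at port $i$ has signature $1+a\ell_i$. If $1+ta\ne0$, its inverse is the signature of a leaf of weight $-a/(1+ta)$.

Take a path between the ports with two interior vertices, of weights $\alpha,\alpha'$, where $w=\alpha\alpha'\notin\{0,-1\}$. Put $a=\alpha/(1+w)$, $a'=\alpha'/(1+w)$ and

$$\mu=\Big(t+\frac1a\Big)\Big(t+\frac1{a'}\Big)=t^2+\frac{t(1+w)(\alpha+\alpha')}{w}+\frac{(1+w)^2}{w}.$$

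If $\mu\ne0$, the signature of the path factors as

$$1+\alpha\ell_1+\alpha'\ell_2+wJ=(1+wJ)(1+a\ell_1)(1+a'\ell_2)(1-\ell_1\ell_2/\mu).$$

The condition $\mu\neq0$ also lets us cancel the two middle factors by adding two leaves.

Multiply two such gadgets, with $w_1=2/3$ and $w_2=-1/6$. Their last factors cancel if $\mu_1+\mu_2=t^2$. For $t=0$ this holds automatically, since $\mu_1=25/6=-\mu_2$. For $t\ne0$, choose the sums $\alpha+\alpha'$ so that $\mu_1=\mu_2=t^2/2$. What remains is $(1+\frac23J)(1-\frac16J)=\frac89+\frac12J$. ∎

### Tests on a matrix of bits

Start with an edgeless set $K$ of $k$ forced vertices. If $e=1$, attach a looped leaf of weight $1$ to each of them. When present, such a leaf has the effect of toggling the loop at its neighbour.

If the edges on $K$ are changed to an alternating matrix $B$, the value of $Z$ becomes

$$g(B)=t^{n(B)}\quad(e=0),\qquad g(B)=\sum_{E\text{ diagonal}}t^{n(B+E)}\quad(e=1).$$

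For alternating $Y$, let $\chi_Y(B)=(-1)^{\sum_{i<j}Y_{ij}B_{ij}}$. Expand $g=\sum_Y\hat g(Y)\chi_Y$.

A *test* is a pair $c,d\in\mathbb F^K$. Its value on $Y$ is $c^\top Yd$. Note that $\chi_Y(cd^\top+dc^\top)=(-1)^{c^\top Yd}$. For each test in a list, attach the gadget of Lemma 9 with marked sets $c$ and $d$. The resulting graph has an evident tree decomposition of width $k+O(1)$, and

$$Z=\sum_Y\hat g(Y)\prod_{(c,d)}\frac{25}{18}\Big(\frac7{25}\Big)^{[c^\top Yd=1]}.$$

Divide the tests into three classes. Repeat the tests of each class a variable number of times, and interpolate in three variables. With Lemma 8, this computes in polynomial time, for each $j$, the sum

$$\sum_Y\hat g(Y)\tag{8}$$

over those $Y$ for which all first-class tests give $0$, all second-class tests give $1$, and exactly $j$ third-class tests give $1$. Every oracle query has width $O(k)$.

A single entry of $Y$ is a test, and so is the sum of two entries in one row or one column. We can therefore prescribe entries, impose equalities within rows or columns, and count disagreements within rows or columns.

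We will encode the 2-colourings of a graph $Q$ by matrices $Y$ on which $\hat g$ is a nonzero constant. The sums (8) then count cuts of each size, up to that constant. The constant is found by summing over $j$, since there are $2^{|V(Q)|}$ colourings.

### The case $t\in\mathcal E$

Here $e=0$ and $t=\pm2^m$ with $m\ge1$. Ranks are even, so (7) gives

$$\hat g(Y)=t^k\Pr\Big[\sum_{i=1}^m(a_ib_i^\top+b_ia_i^\top)=Y\Big],$$

where the $a_i,b_i$ are independent uniform vectors. This is the same nonzero number for all $Y$ of rank $2$, because these matrices form one congruence class and each has the form $ab^\top+ba^\top$.

Take $K=V(Q)\cup\{p,p'\}$. Prescribe $Y_{pp'}=1$, and prescribe zero outside row and column $p$. Every such $Y$ has rank $2$, and its entries $Y_{pa}$ form an arbitrary 2-colouring of $Q$. Use a third-class test $Y_{pa}+Y_{pb}$ for each edge $ab$. Then (8) counts cuts. Counting maximum cuts is #P-hard [12], so this case is proved.

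### The case $t\notin\mathcal E$

**Lemma 10.** *Let $k=2h$ and $Y=\left(\begin{smallmatrix}Y_0&I_h\\ I_h&0\end{smallmatrix}\right)$, with $Y_0$ alternating. Then $\hat g(Y)=2^{-\binom k2}\lambda_{2h,h}(t)$.*

*Proof.* Define $\phi(\mathbb F^k,B)=\chi_Y(B)$ for admissible $B$, where $\chi_Y$ ignores the diagonal. Put $\phi(U,\beta)=0$ for $U\ne\mathbb F^k$. We show that $\phi\in V_{k,h}$ by computing its sum over the neighbours of each $(U,\beta)$. The Lagrangians $(U,\beta)$ and $(\mathbb F^k,B)$ meet in dimension $n(\beta+B|_U)$.

* If $\dim U\le k-2$, no neighbour lies in the support of $\phi$.
* If $U=c^\perp$ with $c\neq0$, the neighbours in the support are the extensions $B$ of $\beta$. Since $Y$ is nonsingular, there is $d$ with $c^\top Yd=1$. Adding $cd^\top+dc^\top$ permutes the extensions and reverses the sign of $\chi_Y$. So the sum is zero.
* If $U=\mathbb F^k$, there are no neighbours in the support for $e=0$. For $e=1$ they are the forms $\beta+cc^\top$ with $c\ne0$. Summing first over the last $h$ coordinates of $c$ gives $\sum_{c\in\mathbb F^k}\chi_Y(cc^\top)=2^h$.

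Thus $\phi$ is an eigenvector with eigenvalue $e(2^h-1)=\theta_h$. Evaluating $M_k(t)\phi=\lambda_{k,h}(t)\phi$ at $(\mathbb F^k,0)$ gives

$$\sum_{B\text{ admissible}}t^{n(B)}\chi_Y(B)=\lambda_{k,h}(t).$$

The left side is $2^{\binom k2}\hat g(Y)$. ∎

For $t\notin\mathcal E$ this coefficient is nonzero, and it does not depend on $Y_0$. It remains to encode a graph $Q$ with $s\ge1$ edges in a matrix $Y_0$ of order $O(\sqrt s)$. We may assume that $Q$ has no isolated vertices.

Use one bit for each half-edge. Chain the half-edges at each vertex together by *equality links*, and join the two halves of each edge by a *counting link*. Each bit lies in at most three links. Equality links will be first-class tests, and counting links will be third-class tests.

Place the bits in distinct cells of a $p\times p$ array, where $p=\lceil\sqrt{2s}\rceil$. Links within a row can be tested directly. The other links form a multigraph on the rows, of maximum degree at most $3p$. Greedily give it a proper edge colouring with $6p$ colours, and append one column for each colour.

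For each such link, consider the two cells where its two rows meet the column of its colour. Require these cells to equal the two linked bits, using tests within rows. Then test the link on these two cells, which lie in one column. Since the colouring is proper, no cell is used twice. Prescribe zero in all unused cells.

This gives a $p\times7p$ matrix $X$ whose permitted values correspond bijectively to the 2-colourings of $Q$. The number of counting tests with value $1$ is the size of the cut. Put

$$Y_0=\begin{pmatrix}0&X\\ X^\top&0\end{pmatrix},$$

and prescribe the rest of $Y$ as in Lemma 10. Then $k=16p=O(\sqrt s)$, and (8) counts the cuts of each size. This gives the claimed reduction, and #P-hardness follows from [12]. ∎
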